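\documentclass[aps,pra,onecolumn]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\EllipticK}{K}
\DeclareMathOperator{\EllipticE}{E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Finite-$N$ ground state of the Lieb--Liniger model across the Douglas--Kazakov transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground state Bethe roots of the attractive Lieb--Liniger model on a ring beyond the leading order in the particle number $N$. We prove that their counting function stays within a bounded distance of the one given by the large-$N$ saddle point of $U(N)$ Yang--Mills theory on a two-sphere, uniformly across the phase transition. We then compute the remaining displacement of the individual roots explicitly at every coupling. This proves the $N^{-2}$ law for their mean square deviation conjectured by Flassig, Franca and Pritzel, and gives its amplitude. In a window of width $N^{-2/3}$ around the transition, the central roots are given by the Laplace transform of the ground state of a planar quartic oscillator.
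\end{abstract}

\maketitle

\section{Introduction}

Attractive bosons on a ring allow one to follow the emergence of a quantum phase transition in an exactly solvable setting. The Lieb--Liniger (LL) model is diagonalized by the Bethe ansatz for every particle number $N$ \cite{Lieb}, and at large $N$ its ground state turns from a homogeneous gas into a bright soliton \cite{Ueda}. The change is visible in the Bethe roots \cite{Oelkers}. Flassig, Franca and Pritzel \cite{FFP} obtained their continuum density and recognized it as the Douglas--Kazakov saddle point of Yang--Mills theory on a sphere \cite{Douglas}.

That derivation assumes a smooth limit, uses an ansatz in the solitonic phase, and has no error estimate. On numerical grounds it was conjectured in \cite{FFP} that the mean square deviation of the roots from the continuum prediction decays as $N^{-2}$. Piroli and Calabrese \cite{Piroli} later computed local correlations from the continuum density. They studied finite-size corrections numerically and pointed out that the available analytic techniques do not apply directly at the critical point. To our knowledge, the convergence of the roots has not been proved, nor have the corrections to their positions been found.

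In this letter, we prove the convergence with an error of optimal order, uniformly through the transition [Eq.~\eqref{eq:main}]. We obtain the $1/N$ displacement of the roots in both phases and at the critical point [Eq.~\eqref{eq:shift}], and with it the conjectured law and its amplitude [Eq.~\eqref{eq:B2}]. Finally we solve the Bethe equations in the critical window [Eq.~\eqref{eq:window}].

Our tool is the Baxter equation. Gromov and Kazakov \cite{Gromov} used it to compute finite-size corrections in the $\mathfrak{sl}(2)$ spin chain, assuming that a regular expansion exists (see also \cite{Anomaly,Bargheer}), and our linearized equation \eqref{eq:lin} is the analogue of theirs. Related analyticity arguments appear for the LL ground state in \cite{Brunet} and for random discrete $\beta$-ensembles in \cite{BGG}. The new ingredient is a sign argument, which controls the corrections without assuming an expansion and survives at the critical point.

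\section{Bethe ansatz for the ground state}

We take $N\ge2$ bosons on a ring of unit length, with
\begin{equation}
H=-\sum_{i}\frac{\partial^{2}}{\partial x_{i}^{2}}-c\sum_{i\neq j}\delta(x_{i}-x_{j}),\qquad c=\frac gN>0 .
\end{equation}
After the imaginary momenta of the ground state are rotated to the real axis, the Bethe equations read \cite{Lieb,FFP}
\begin{equation}\label{eq:bethe}
k_i=\sum_{j\ne i}\LL(k_i-k_j),\qquad \LL(u)=\log\frac{u+c}{u-c},\qquad k_{j+1}-k_j>c .
\end{equation}
In the spirit of \cite{Yang}, we view them as the stationarity conditions of
\begin{equation}\label{eq:Y}
Y(k)=\frac12\sum_i k_i^2-\sum_{i<j}\int_{-c}^{c}\log(k_j-k_i+v)\,dv .
\end{equation}
On the set $k_{j+1}-k_j\ge c$ this function is continuous, strictly convex and coercive. Its slope from any boundary point towards the interior is $-\infty$. So \eqref{eq:bethe} has exactly one solution, which minimizes $Y$ and obeys $k_{N+1-j}=-k_j$. For $x_1<\dots<x_N$ the Bethe wave function is
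\begin{equation*}
\sum_{P\in S_N}\prod_{i<j}\Big(1-\frac{c}{k_{P_j}-k_{P_i}}\Big)\,e^{\sum_j k_{P_j}x_j}.
\end{equation*}
Every term is positive, so this is the ground state. Its energy is $E_N=-\sum_j k_j^2$.

The roots are bounded independently of $N$:
\begin{equation}\label{eq:apriori}
|k_j|\le 2\sqrt g+g/2 .
\end{equation}
Indeed, the numbers $e_j=k_j-c\,(j-\frac{N+1}2)$ are increasing and symmetric about zero. They satisfy $e_jk_j\ge e_j^2$, and $\LL(k_j-k_i)\le 2c/(e_j-e_i)$ for $i<j$. Multiply \eqref{eq:bethe} by $e_i^{2l-1}$ and sum over $i$. For $M_l=N^{-1}\sum_j e_j^{2l}$ this gives $M_l\le g\sum_{i=0}^{l-1}M_iM_{l-1-i}$. Comparison with the Catalan numbers yields $M_l\le(4g)^l$, and $l\to\infty$ gives $|e_j|\le2\sqrt g$.

Now let $q(z)=e^{-z^2/4c}\prod_j(z-k_j)$. The Bethe equations say that the even real function $T_N$ defined by
\begin{equation}\label{eq:baxter}
q(z+c)+q(z-c)=T_N(z)\,q(z)
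\end{equation}
is entire. Let $\rho_N$ be the indicator function of the union of the disjoint intervals $[k_j-c/2,k_j+c/2]$. It has mass $g$, and \eqref{eq:baxter} can be written as
\begin{equation}\label{eq:TN}
T_N(z)=e^{-p_N(z+c/2)}+e^{p_N(z-c/2)},\qquad p_N(z)=\frac z2-\int\frac{\rho_N(u)\,du}{z-u}.
\end{equation}

\section{Large-$N$ limit}

We write the Douglas--Kazakov density $\rho$ in the variable of the roots themselves, so that it has mass $g$ and $0\le\rho\le1$. Our edges $a,b$ are thus $g$ times those of \cite{FFP}. The solution \cite{Douglas,FFP} is encoded in
\begin{equation}\label{eq:p}
p(z)=\frac z2-\int\frac{\rho(u)\,du}{z-u},\qquad p'(z)=\frac{z^2-z_0^2}{2R(z)},\qquad R(z)=\sqrt{(z^2-a^2)(z^2-b^2)},
\end{equation}
with $p(a)=0$ and $R\sim z^2$ at infinity. For $g\le\pi^2$ we have $a=2\sqrt g$ and $b=z_0=0$, so $p=\frac12\sqrt{z^2-4g}$. For $g>\pi^2$ the numbers $0<z_0<b<a$ are fixed by
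\begin{equation}\label{eq:params}
a=4\EllipticK,\qquad g=4\EllipticK\big(2\EllipticE-(1-b^2/a^2)\EllipticK\big),\qquad z_0^2=a^2(1-\EllipticE/\EllipticK),
\end{equation}
where the complete elliptic integrals have parameter $b^2/a^2$. These numbers depend continuously on $g$.

On the upper side of the real axis, $p=i\pi\rho$ with $0<\rho<1$ on the bands $b<|x|<a$, and $p>0$ for $x>a$. On the plateau $|x|<b$ we have $\im p=\pi$, while $\re p$ is odd and positive for $x>0$. It follows that $T=2\cosh p$ is entire, and that
\begin{equation}\label{eq:Pi}
\sinh p=\Omega\,\Pi,\qquad \Omega(z)=\begin{cases}\sqrt{z^2-a^2}&g<\pi^2,\\ z\,R(z)&g\ge\pi^2,\end{cases}
\end{equation}
where $\Pi$ is a real entire function without real zeros.

Let $n(x)$ be the number of roots with $k_j\le x$, and put
\begin{equation}
F(x)=\frac1c\int_{-\infty}^x\rho(u)\,du,\qquad D_N=n-F .
\end{equation}
Our first result is that \emph{for every compact interval of positive couplings there is a constant $C$ such that, for all $N$ and all $g$ in the interval,}
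\begin{equation}\label{eq:main}
\sup_x|D_N(x)|\le C,\qquad k_N\le a+C/N .
\end{equation}
The interval may contain $\pi^2$. The order of the first bound is optimal, because $n$ has unit jumps.

It suffices to prove \eqref{eq:main} along an arbitrary sequence with $N\to\infty$ and $g\to g_*>0$. We fix one, mark continuum quantities at $g_*$ by a star, and write $C$ for constants independent of $N$. By \eqref{eq:apriori} and \eqref{eq:TN} there is a fixed compact interval $J=-J$ that contains the supports of $\rho_N$ and $\rho$ in its interior, and outside which $T_N,T\ge2$ on the real line.

We need two facts from the appendix. First, $\rho_N\to\rho_*$ weakly (Appendix~\ref{app:weak}). Hence $p_N\to p_*$ off $J$, and by the maximum principle $T_N\to T_*$ locally uniformly in the plane. Second, the roots can be counted from $T_N$. Let $\Theta(y)=\arccos(y/2)$ for $|y|\le2$, extended by $0$ for $y>2$ and by $\pi$ for $y<-2$. Put $\theta_N=\Theta(T_N)$ and $\theta=\Theta(T)=\pi\rho$. Then (Appendix~\ref{app:count})
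\begin{equation}\label{eq:count}
\Big|\,n(x)-\frac1{\pi c}\int_{-\infty}^x\theta_N\,du\,\Big|\le C .
\end{equation}
Taking $x\to\infty$ gives the sum rule
\begin{equation}\label{eq:sumrule}
\int(\theta_N-\theta)\,du=O(c).
\end{equation}

We first show that, on every disc,
\begin{equation}\label{eq:TOc}
T_N-T=O(c).
\end{equation}
Expanding \eqref{eq:TN} gives, locally uniformly off $J$,
\begin{equation}\label{eq:expand}
T_N-T=-2(p-p_N)\big(\sinh p_*+o(1)\big)-c\,p_N'\cosh p_N+O(c^2).
\end{equation}
Choose a circle around $J$ on which $\sinh p_*\ne0$, and let $\varepsilon$ be $c$ plus the maximum of $|T_N-T|$ on it. By \eqref{eq:expand}, $p-p_N=O(\varepsilon)$ on the circle. The maximum principle extends this to its exterior, so \eqref{eq:expand} gives $T_N-T=O(\varepsilon)$ on every disc. Using \eqref{eq:expand} once more, and the maximum principle near the zeros of $\sinh p_*$, we get $p-p_N=O(\varepsilon)$ locally uniformly off $J$.

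Along a subsequence, therefore, $(T_N-T)/\varepsilon\to U$, $(p-p_N)/\varepsilon\to V$ and $c/\varepsilon\to\mu$, with
\begin{equation}\label{eq:lin}
U=-2V\sinh p_*-\mu\,p_*'\cosh p_* .
\end{equation}
Here $U$ is entire and $V$ is analytic off $J$. Moreover $V=O(z^{-3})$ at infinity, since $\rho_N$ and $\rho$ are even and have the same mass.

Suppose that $\mu=0$, so that $U\not\equiv0$. Then $V\Omega_*=-U/(2\Pi_*)$. The left side is analytic off $J$ and the right side is analytic near $J$, so this function is entire. For $g_*<\pi^2$ it vanishes at infinity, which contradicts $U\not\equiv0$. For $g_*\ge\pi^2$ it is bounded, so $U$ is a nonzero multiple of $\Pi_*$ and has no real zeros. Then $T_N-T$ has one sign on all of $J$, with modulus at least $\varepsilon/C$. Since $\Theta$ is monotonic, $\theta_N-\theta$ does not change sign. The contribution of a band alone then gives $|\int(\theta_N-\theta)|\ge\varepsilon/C$, which contradicts \eqref{eq:sumrule}. So $\mu$ cannot vanish, and \eqref{eq:TOc} follows.

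Next we show that
\begin{equation}\label{eq:L1}
\int|\theta_N-\theta|\,du=O(c).
\end{equation}
Both $T_N$ and $T$ are even, so \eqref{eq:TOc} implies
\begin{equation}\label{eq:alpha}
T_N(z)-T(z)=\alpha+O(c\,|z|^2),\qquad \alpha=T_N(0)-T(0).
\end{equation}
For bounded $y$ we have $|\Theta(y+\eta)-\Theta(y)|\le C|\eta|\,|y^2-4|^{-1/2}$. This follows from the mean value theorem if $|\eta|$ is less than half the distance from $y$ to $\pm2$, and from the H\"older continuity of $\Theta$ otherwise.

We also have $|\sinh p(x)|\ge|xR(x)|/C$ on $J$. For $g\ge\pi^2$ this follows from \eqref{eq:Pi}, because $\Pi$ is continuous in $g$ on that range. For $g\le\pi^2$ it follows on the band from $\sin\theta\ge\theta(\pi-\theta)/\pi$ and $\pi-\theta\ge x^2/8\pi$, and outside the band from $|\sinh p|\ge|p|$.

If $\alpha\ge0$, then $T_N\ge T-Ccx^2$ on $J$, and so
\begin{equation*}
\int(\theta_N-\theta)_+\,dx\le Cc\int_J\frac{x^2\,dx}{|\sinh p(x)|}\le Cc\int_J\frac{|x|\,dx}{|R(x)|}\le Cc .
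\end{equation*}
The last integral is bounded even as $b\to0$, as one sees in the variable $x^2$. If $\alpha<0$, the same estimate holds for the negative part. In both cases \eqref{eq:sumrule} bounds the other part, which proves \eqref{eq:L1}. Together, \eqref{eq:count} and \eqref{eq:L1} give the first bound in \eqref{eq:main}.

For the second, note that $T(x)-2\ge(x-a)/C$ for $x\ge a$ in $J$. By \eqref{eq:TOc}, $T_N\ge2$ for all $x\ge a+Cc$. If $k_N$ lay in this region, \eqref{eq:baxter} would give $q(k_N+mc)\ge m\,q(k_N+c)>0$ for all $m\ge1$. This is impossible because $q$ decays.

\section{The $1/N$ correction}

We now fix $g$ and identify the bounded remainder $D_N$. Define $\kappa_l\ge0$ and $r_l\in(0,1]$ for $l\ge1$ by
\begin{equation}\label{eq:r}
p(i\kappa_l)=i\pi l,\qquad r_l=\frac{\sqrt{\kappa_l^2+a^2}-\sqrt{\kappa_l^2+b^2}}{\sqrt{\kappa_l^2+a^2}+\sqrt{\kappa_l^2+b^2}} .
\end{equation}
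By \eqref{eq:p}, $-ip(i\kappa)$ increases from $\min(\sqrt g,\pi)$ to infinity, so $\kappa_l$ is well defined and $r_l=O(l^{-2})$. For $g\le\pi^2$ one finds $r_l=g/(\pi l+\sqrt{\pi^2l^2-g})^2$. For $g\ge\pi^2$ we have $\kappa_1=0$.

On the band $b<x<a$, write $x^2=a^2\cos^2\frac\varphi2+b^2\sin^2\frac\varphi2$ with $0<\varphi<\pi$, and set
\begin{equation}\label{eq:sigma}
\sigma(x)=\begin{cases}
\dfrac{\pi-\varphi}{4\pi}-\dfrac1\pi\displaystyle\sum_{l\ge1}\arg(1+r_le^{i\varphi}) & g\le\pi^2,\\[3mm]
\dfrac{\pi-2\varphi}{4\pi}-\dfrac1{2\pi}\arg(1+r_1e^{i\varphi})-\dfrac1\pi\displaystyle\sum_{l\ge2}\arg(1+r_le^{i\varphi}) & g>\pi^2 .
\end{cases}
\end{equation}
We extend $\sigma$ to an odd function that vanishes off the bands. Our second result is that \emph{for every $g>0$, $D_N\to\sigma$ weakly and}
\begin{equation}\label{eq:shift}
F(k_j)=j-\tfrac12-\sigma(k_j)+o(1),
\end{equation}
\emph{uniformly for the roots in any compact subset of $(-a,a)\setminus\{\pm b\}$.}

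Consider first the plateau. In Appendix~\ref{app:local} we show that, if $k_j\to x\in(-b,b)$, then
\begin{equation}\label{eq:string}
\frac1N\log(k_{j+1}-k_j-c)\to-\frac2g\int_{|x|}^b\re p(u)\,du<0 .
\end{equation}
By symmetry, $k_j=c\,(j-\frac{N+1}2)$ up to exponentially small terms on compact subsets of the plateau. This proves \eqref{eq:shift} there, and shows that $D_N\to0$ weakly on $(-b,b)$.

For the bands, we introduce $S_N(z)=\int D_N(u)\,du/(z-u)$. By its definition and by \eqref{eq:main},
\begin{equation}\label{eq:SN}
\frac{q'}{q}=-\frac pc+S_N',\qquad |\im S_N|\le C,\qquad |S_N'(z)|\le\frac C{|\im z|}.
\end{equation}
Let $S$ be the same transform of a weak-$*$ limit point of $D_N$. That limit point is odd, bounded and supported on the bands. So $S$ is an analytic function of
\begin{equation*}
W=\frac{\big(\sqrt{z^2-b^2}+\sqrt{z^2-a^2}\big)^2}{a^2-b^2}
\end{equation*}
for $|W|>1$, has bounded imaginary part, and vanishes at infinity. On the upper side of $(b,a)$ we have $W=e^{i\varphi}$.

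Off $J$ we have $(p-p_N)/c=S_N'+O(c)$. By \eqref{eq:TOc} we may use \eqref{eq:lin} with $\varepsilon$ replaced by $c$, which gives
\begin{equation*}
2S'+(\log\sinh p)'=-U/\sinh p
\end{equation*}
with a real entire function $U$. On the band the right side is purely imaginary, so
\begin{equation}\label{eq:RH}
2\re S=-\log|\sinh p|+\text{const}\qquad\text{on }(b,a).
\end{equation}
An analytic function with bounded imaginary part belongs to the Hardy space $H^2$. If it vanishes at infinity, it is therefore determined by the boundary values of its real part, even when these are known only up to a constant. Hence \eqref{eq:RH} has at most one solution with the properties of $S$.

To find it, regard $\sinh^2p=T^2/4-1$ as an entire function of $z^2$, of order $1/2$. The maximum principle gives $\re p>0$ in the open first quadrant, so all its zeros $\xi$ are real. For $g\le\pi^2$ there is a simple zero at $a^2$ and there are double zeros at $-\kappa_l^2$, $l\ge1$. For $g>\pi^2$ there are simple zeros at $a^2$, $b^2$ and $0$, and double zeros at $-\kappa_l^2$, $l\ge2$.

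Let $w_\xi$ be the value of $1/W$ at $z^2=\xi$. It equals $1$ at $a^2$, $-1$ at $b^2$, and $-r_l$ at $-\kappa_l^2$. On the band, $|x^2-\xi|$ is a constant multiple of $|1-w_\xi/W|^2$. Hadamard's factorization then shows that the solution is
\begin{equation}\label{eq:S}
S=-\frac12\sum_\xi\log\Big(1-\frac{w_\xi}{W}\Big),
\end{equation}
where the zeros are counted with multiplicity. The boundary value of $-\im S/\pi$ is \eqref{eq:sigma}, so $D_N\to\sigma$ weakly. In Appendix~\ref{app:local} we show that the roots on the bands are locally equidistant and that the weak limit therefore implies \eqref{eq:shift}.

\section{Ground state energy and phase transition}

The result gives the correction to every conserved charge. For continuously differentiable $h$,
\begin{equation}
\sum_jh(k_j)=\frac Ng\int h\rho\,dx-\int h'\sigma\,dx+o(1).
\end{equation}
For $h=x^2$ the last integral is read off from the $z^{-2}$ term of \eqref{eq:S}, and we find
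\begin{equation}\label{eq:energy}
E_N=-\frac Ng\int x^2\rho\,dx+\begin{cases} g-2g\sum_{l\ge1}r_l & g\le\pi^2\\[1mm] -\frac14(a-b)^2-\frac12(a^2-b^2)\sum_{l\ge2}r_l & g>\pi^2\end{cases}\;+\,o(1).
\end{equation}

This can be checked against two known results. For $g<\pi^2$ and $P=2\pi l$ we have $-2gr_l=\sqrt{P^4-4gP^2}-P^2+2g$, so \eqref{eq:energy} reproduces the zero-point energy of Bogoliubov theory. For $g\to\infty$ the correction tends to zero, in agreement with the string energy $-c^2N(N^2-1)/12$ \cite{McGuire}, which has no term of order $N^0$.

At $g=\pi^2$ we have $r_1=1$, and $\sigma$ jumps from $\frac12$ to $-\frac12$ at the origin. To resolve the jump, let
\begin{equation}
g=\pi^2\big(1+s_NN^{-2/3}\big),\qquad s_N\to s\in\mathbb R,\qquad \ell=2\pi N^{-1/3}.
\end{equation}
Let $\Psi_s(r)$ be the ground state of the planar oscillator $-\frac12\nabla^2+r^4-2sr^2$, normalized by $\Psi_s(0)=1$, and put
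\begin{equation}\label{eq:f}
f_s(t)=\int_0^\infty e^{itu}\,\Psi_s(\sqrt u)\,du .
\end{equation}
Our third result is that \emph{$f_s$ has no zeros with $\im t\ge0$ and, uniformly for bounded $k_j/\ell$,}
\begin{equation}\label{eq:window}
\frac{k_j}{c}=j-\frac{N+1}2+\frac1\pi\int_0^{k_j/\ell}\frac{dt}{|f_s(t)|^2}+o(1).
\end{equation}
The central $O(N^{2/3})$ roots thus form a string that is stretched by a finite number of lattice spacings.

The proof is in Appendix~\ref{app:window}. There the Baxter equation reduces to a Schr\"odinger equation with an inverted quartic potential, whose Fourier transform is the radial equation of the oscillator. Transformations of this type are due to Buslaev and Grecchi \cite{Buslaev}. A planar quartic oscillator was also found by Panchenko \cite{Panchenko} in a three-mode analysis of the critical Hamiltonian, which does not involve the Bethe roots.

\section{Comparison with Yang--Mills theory on a two-sphere}

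The $U(N)$ partition function on a sphere is a sum over shifted highest weights $h_1<\dots<h_N$ on a lattice of unit spacing, with weight
\begin{equation*}
\prod_{i<j}(h_j-h_i)^2\;e^{-\frac g{2N}\sum_jh_j^2},
\end{equation*}
where $g$ is the area times the 't~Hooft coupling \cite{Douglas}. At large $N$ the numbers $ch_j$ have density $\rho$. Equation~\eqref{eq:main} therefore proves the correspondence of \cite{FFP} in a sharp form. Below any given level, the number of rescaled roots $k_j/c$ and the number of weights in the saddle point differ by a bounded amount.

The correspondence does not extend to the next order. For $g<\pi^2$ the gauge theory agrees with the Gaussian matrix model up to exponentially small terms \cite{Gross}, so the mean of $\sum_j(ch_j)^2$ is $gN$ with no correction of order $N^0$. Equation~\eqref{eq:energy} does have such a term. Both systems have a critical window of width $N^{-2/3}$. In the gauge theory it is governed by the Painlev\'e~II equation \cite{Gross,Forrester}, whereas \eqref{eq:window} comes from a linear eigenvalue problem.

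\section{Rate of convergence}

Let $\bar k_j\in[-a,a]$ be the continuum prediction, defined by $F(\bar k_j)=j$. The quantity fitted in \cite{FFP} to a power law $N^{-B}$ is
\begin{equation}
\Delta(N,g)=\frac1N\sum_{j=1}^N(k_j-\bar k_j)^2 .
\end{equation}
By \eqref{eq:p}, $\rho$ is comparable to $\sqrt{a^2-x^2}$ on $[-a,a]$, uniformly on compact intervals of $g$. Equation~\eqref{eq:main} places $k_j$ within a bounded number of quantiles of $\bar k_j$, and at most $C/N$ outside $[-a,a]$. Hence
\begin{equation}\label{eq:rigid}
|k_j-\bar k_j|\le C\,N^{-2/3}\min(j,N+1-j)^{-1/3}.
\end{equation}
Summing the squares gives $\Delta\le CN^{-2}$, uniformly across the transition.

Now fix $g$. By \eqref{eq:rigid}, the $O(\eta N)$ roots closest to $\pm a$ and $\pm b$ contribute $O(\eta^{1/3})$ to $N^2\Delta$. For the others, \eqref{eq:shift} gives $k_j-\bar k_j=-c\,(\frac12+\sigma)/\rho+o(c)$, with $\sigma$ and $\rho$ evaluated at $\bar k_j$. Letting $N\to\infty$ and then $\eta\to0$, and using that $\sigma$ is odd, we obtain
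\begin{equation}\label{eq:B2}
\lim_{N\to\infty}N^2\Delta(N,g)=g\int_{-a}^{a}\frac{\frac14+\sigma(x)^2}{\rho(x)}\,dx\qquad\text{for every }g>0 .
\end{equation}
The limit is finite and positive. So $B=2$ at every coupling, including $g=\pi^2$, and the smaller fitted exponents reported in \cite{FFP} near the transition do not persist at large $N$.

\section{Conclusions}

We have proved that the ground state roots of the attractive LL model follow the Douglas--Kazakov density with a bounded counting error \eqref{eq:main}, uniformly through the phase transition. The remainder is given by \eqref{eq:sigma} at fixed coupling and by \eqref{eq:window} in the critical window. This settles the conjecture of \cite{FFP} in the form \eqref{eq:B2}.

The proofs use compactness. They give neither a value for the constant in \eqref{eq:main} nor a rate for the $o(1)$ terms, and we have not shown uniformity as $g\to0$ or $g\to\infty$. It would also be interesting to treat excited states, whose roots need not lie on a line.

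\appendix

\section{Weak convergence}\label{app:weak}

For a density $0\le\nu\le1$ of compact support, let
\begin{equation*}
I[\nu]=\frac12\int x^2\nu(x)\,dx-\iint\log|x-y|\,\nu(x)\nu(y)\,dx\,dy .
\end{equation*}
At fixed mass, $I$ is strictly convex. Its first variation at $\rho$ has $x$-derivative $2\re p$. The first variation therefore takes one constant value on the bands, larger values for $|x|>a$, and smaller values on the plateau. So $\rho$ is the unique minimizer of mass $g$. On densities with support in a fixed interval, $I$ is weakly continuous, because the logarithmic kernel is square integrable there.

Take any bounded configuration $k$ with gaps at least $c$, and let $\nu_k$ be the indicator function of the union of the intervals $[k_j-c/2,k_j+c/2]$. A pair $i<j$ at distance $u\ge c(j-i)$ contributes $-c\int_{-c}^c\log(u+v)\,dv$ to $cY(k)$, and $-2\int_{-c}^c(c-|v|)\log(u+v)\,dv$ to $I[\nu_k]$. The difference is $O(c^2/(j-i)^2)$. Each of the $N$ diagonal terms of $I$ is $O(c^2\log N)$. Hence
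\begin{equation*}
cY(k)=I[\nu_k]+O(N^{-1}\log N).
\end{equation*}

The quantiles $\bar k_j$ of $\rho$ have gaps at least $c$, and $\nu_{\bar k}\to\rho_*$ weakly. Since the roots minimize $Y$, every weak limit point $\nu$ of $\rho_N$ has mass $g_*$ and $I[\nu]\le I[\rho_*]$. Thus $\nu=\rho_*$.

\section{Counting the roots}\label{app:count}

We prove \eqref{eq:count}. Choose a lattice $u_m=u_0+mc$ that avoids the roots, and put $q_m=q(u_m)$. The gaps exceed $c$, so roots correspond exactly to sign changes of $q_m$.

Let $P_N=4-T_N^2$. By Hurwitz's theorem, on a fixed disc containing $J$ it is the product of a fixed number of factors $z-z_l$ and an analytic function that is bounded together with its reciprocal. Let $d(x)=\min_l|x-z_l|$. Then $|P_N'|\le C|P_N|/d$ and $|P_N''|\le C|P_N|/d^2$ on $J$. The same bounds hold for $|T_N'|$ and $|T_N''|$, as one sees by treating $|T_N|\ge1$ and $|T_N|\le1$ separately. Where $P_N>0$ we have $\sin\theta_N=\frac12\sqrt{P_N}$, and so
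\begin{equation}\label{eq:dtheta}
|\theta_N'|\le C\sin\theta_N/d,\qquad |\theta_N''|\le C\sin\theta_N/d^2 .
\end{equation}

Divide $J$ into boundedly many intervals, on each of which the nearest zero $z_k$ is fixed. There $|x-z_l|$ is comparable to $d+|z_k-z_l|$. Thus $|P_N|^{1/2}$ is comparable to the increasing function $\omega(d)=\prod_l(d+|z_k-z_l|)^{1/2}$. Define $d_0$ by $d_0\,\omega(d_0)=c$, and note that $c/d_0=\omega(d_0)\to0$. Subdivide further at the points where $d=d_0$ or $P_N=0$. It suffices to prove that on every subinterval of each resulting piece the number of sign changes is $(\pi c)^{-1}\int\theta_N+O(1)$.

Suppose that $T_N\ge2\cos\vartheta$ on an interval of length $L$. Sturm comparison of \eqref{eq:baxter} with $\cos m\vartheta$ bounds the number of sign changes by $O(1+L\vartheta/c)$, and the same bound holds for $c^{-1}\int\theta_N$. If $T_N\le-2\cos\vartheta$, we apply this to $(-1)^mq_m$ and $\pi-\theta_N$. This covers the pieces with $P_N\le0$, where $\vartheta=0$. It also covers those with $d\le d_0$, where $L\le2d_0$ and $\vartheta\le C\omega(d_0)$.

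On the remaining pieces we use a Pr\"ufer phase. Write $\theta_m=\theta_N(u_m)$ and $\zeta_m=q_{m+1}-e^{-i\theta_m}q_m$. Then $\im\zeta_m=q_m\sin\theta_m$, and \eqref{eq:baxter} becomes
\begin{equation*}
\zeta_m=e^{i\theta_m}\big(\zeta_{m-1}+\beta_m\im\zeta_{m-1}\big),\qquad \beta_m=\frac{e^{-i\theta_{m-1}}-e^{-i\theta_m}}{\sin\theta_{m-1}}=\frac{ic\,\theta_N'e^{-i\theta_m}}{\sin\theta_m}+O\Big(\frac{c^2}{d^2}\Big).
\end{equation*}
Here $\theta_N'$ and $d$ are evaluated at $u_m$, and $\beta_m=O(c/d)$ is small. The imaginary part of the bracket is $q_{m-1}\sin\theta_m$, which has the sign of $\im\zeta_{m-1}$. Lift $\psi_m=\arg\zeta_m$ so that $\psi_m-\psi_{m-1}=\theta_m+O(c/d)$. Then $\psi_m$ passes a multiple of $\pi$ exactly when $q_m$ changes sign, and
\begin{equation*}
\psi_m-\psi_{m-1}=\theta_m+\im\Big[\frac{c\,\theta_N'e^{-i\theta_m}}{2\sin\theta_m}\big(1-e^{-2i\psi_{m-1}}\big)\Big]+O\Big(\frac{c^2}{d^2}\Big).
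\end{equation*}

The oscillating term is eliminated with
\begin{equation*}
e^{-2i\psi_m}-e^{-2i\psi_{m-1}}=e^{-2i\psi_{m-1}}\big(-2ie^{-i\theta_m}\sin\theta_m+O(c/d)\big).
\end{equation*}
With $\gamma=c\,\theta_N'/(4\sin^2\theta_N)$ this gives
\begin{equation}\label{eq:prufer}
\psi_m-\psi_{m-1}=\frac1c\int_{u_{m-1}}^{u_m}\theta_N\,du-\gamma(u_m)\big(\cos2\psi_m-\cos2\psi_{m-1}\big)+O\Big(\frac{c^2}{d^2\sin\theta_m}\Big).
\end{equation}
By \eqref{eq:dtheta}, $|\gamma|\le Cc/(d\sin\theta_N)$ and $|\gamma'|\le Cc/(d^2\sin\theta_N)$. After summation by parts, the last two terms of \eqref{eq:prufer} contribute at most
\begin{equation*}
\frac{Cc}{\omega(d_0)}\Big(\frac1{d_0}+\int_{d\ge d_0}\frac{dx}{d^2}\Big)\le\frac{Cc}{d_0\,\omega(d_0)}=C .
\end{equation*}
This proves \eqref{eq:count}. On a compact subinterval of a band of $\rho_*$, both $d$ and $\sin\theta_N$ are bounded below, and the same contribution is $O(c)$.

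\section{Local structure of the roots}\label{app:local}

Here $g$ is fixed. To prove \eqref{eq:string}, sum \eqref{eq:bethe} over the roots above $k_j$. Since $\LL$ is odd,
\begin{equation*}
c\sum_{i>j}k_i=c\,\LL(k_{j+1}-k_j)+c\sum_{\substack{l\le j<i\\ i-l\ge2}}\LL(k_i-k_l).
\end{equation*}
The left side tends to $\int_x^au\rho\,du$. In the last sum each term is at most $4/(i-l)$, and at most $m$ pairs have $i-l=m$. So the pairs with $i-l\le\eta N$ contribute $O(\eta)$. For the other pairs, $\LL(u)=(2c/u)(1+o(1))$. The last term therefore tends to
\begin{equation*}
2\iint_{v<x<u}\frac{\rho(u)\rho(v)}{u-v}\,du\,dv=2\int_x^a\rho(u)\Big(\frac u2-\re p(u)\Big)du .
\end{equation*}
Thus $c\,\LL(k_{j+1}-k_j)\to2\int_x^b\re p\,du$. Since $\LL(u)=\log(1+2c/(u-c))$ and $\re p$ is odd, this is \eqref{eq:string}.

Next let $k_j\to x$ in a band, put $\vartheta=\theta(x)\in(0,\pi)$, and consider $v_N(t)=q(k_j+ct)/|q(k_j+ic)|$. For $\im t\ge1$ we bound $v_N$ by integrating \eqref{eq:SN} from $t=i$, using $p(k_j+ct)\to i\vartheta$. For other $t$ we use that $|q(z)|$ is even in $\im z$ and increases with $|\im z|$. It follows that the $v_N$ form a normal family, and that every limit $v$ obeys
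\begin{equation*}
|v(t)|\le C(1+|t|)^Ce^{\vartheta|\im t|},\qquad v(t+1)+v(t-1)=2\cos\vartheta\;v(t),
\end{equation*}
together with $v(0)=0$ and $|v(i)|=1$.

By the Paley--Wiener--Schwartz theorem, the Fourier transform of $v$ is supported in $[-\vartheta,\vartheta]$. It is annihilated by $\cos\xi-\cos\vartheta$, whose only zeros there are the simple zeros $\xi=\pm\vartheta$. So $v$ is a nonzero real multiple of $\sin\vartheta t$. Hence, uniformly on a compact subinterval of a band,
\begin{equation*}
k_{j+1}-k_j=\frac{\pi c}{\theta(k_j)}+o(c),\qquad \psi_m\equiv\theta(k_j)\,\frac{u_m-k_j}{c}+o(1)\pmod\pi\quad\text{if }|u_m-k_j|\le c .
\end{equation*}

Combining the second relation with \eqref{eq:prufer}, we see that $(\pi c)^{-1}\int_{k_i}^{k_j}\theta_N$ is within $o(1)$ of an integer, uniformly for all pairs of roots in the subinterval. By the first relation, this integer increases by one from each root to the next, so it equals $j-i$. On the subinterval $\theta_N-\theta=O(c)$ by \eqref{eq:TOc}. The numbers $\delta_j=j-\frac12-F(k_j)$ therefore satisfy
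\begin{equation*}
|\delta_j-\delta_i|\le C|k_j-k_i|+o(1).
\end{equation*}
The mean of $D_N$ over $[k_j,k_{j+1}]$ is $\delta_j+o(1)$. Since $D_N\to\sigma$ weakly and $\sigma$ is continuous on the band, $\delta_j-\sigma(k_j)\to0$ uniformly. This is \eqref{eq:shift}.

\section{The critical window}\label{app:window}

In the window $c=(\ell^3/8\pi)(1+o(1))$. For $g>\pi^2$, expanding \eqref{eq:params} gives $b^2=2s\ell^2+o(\ell^2)$ and $z_0^2=s\ell^2+o(\ell^2)$. From \eqref{eq:p} we then get, locally uniformly for $\im t\ge0$,
\begin{equation}\label{eq:pscale}
\frac\ell c\big(i\pi-p(\ell t)\big)\to i\,w(t),\qquad \frac{\ell^2}{c^2}\big(T(\ell t)+2\big)\to w(t)^2,\qquad w(t)=\begin{cases}t^2-s&s\le0,\\ t\sqrt{t^2-2s}&s>0.\end{cases}
\end{equation}
In both cases $w=t^2-s+O(t^{-2})$ at infinity.

The constant $\alpha$ in \eqref{eq:alpha} is $O(\ell^4)$. Indeed, $\pi-\Theta(y)$ is comparable to $\sqrt{(y+2)_+}$ near $y=-2$, and the remainder in \eqref{eq:alpha} is $O(\ell^5)$ on the scale $\ell$. If $\alpha/\ell^4\to+\infty$ along a subsequence, then $|\theta_N-\theta|/\ell^2\to\infty$ on $[-\ell,\ell]$. If $\alpha/\ell^4\to-\infty$, then eventually $\theta_N=\pi$ on $[-M\ell,M\ell]$ for every fixed $M$, while the integral of $\pi-\theta$ over that interval is of order $M^3\ell^3$. Both cases contradict \eqref{eq:L1}. Along a subsequence, therefore,
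\begin{equation*}
\frac{\ell^2}{c^2}\big(T_N(\ell t)+2\big)\to(t^2-s)^2+\lambda,\qquad\lambda\in\mathbb R .
\end{equation*}

Let $\phi_N(t)$ be the multiple of $e^{i\pi\ell t/c}q(\ell t)$ with $\phi_N(i)=1$. By \eqref{eq:SN} and \eqref{eq:pscale}, a further subsequence converges in the upper half-plane to a zero-free function $\phi$ with $|\phi'/\phi-iw|\le C/\im t$. Equation~\eqref{eq:baxter} reads $\phi_N(t+c/\ell)+\phi_N(t-c/\ell)=-T_N(\ell t)\,\phi_N(t)$. In the limit,
\begin{equation}\label{eq:ode}
\phi''+\big((t^2-s)^2+\lambda\big)\phi=0,
\end{equation}
so $\phi$ extends to an entire function.

The function $f=e^{-i(t^3/3-st)}\phi$ grows at most polynomially on the rays $\arg t=\pi/6$ and $5\pi/6$. Hence $\phi$ decays on both. We use the standard asymptotics for polynomial potentials \cite{Sibuya}. A solution of \eqref{eq:ode} that decays on one of these rays is a multiple of $t^{-1}e^{i(t^3/3-st)}(1+O(1/t))$ in every closed sector within an angle less than $\pi/2$ of that ray, and the expansion may be differentiated. The two sectors overlap and cover the closed upper half-plane. After rescaling $\phi$, we thus have
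\begin{equation}\label{eq:fasym}
f=i/t+O(t^{-2}),\qquad f'=-i/t^2+O(t^{-3})\qquad(\im t\ge0).
\end{equation}
On the real axis the flux $\im(\bar\phi\phi')$ is constant, and by \eqref{eq:fasym} it equals one. So $f$ has no real zeros either, and
\begin{equation}\label{eq:flux}
(\arg\phi)'=|f|^{-2}.
\end{equation}

For given $s$, at most one real $\lambda$ admits a solution that satisfies \eqref{eq:fasym} and has no zeros with $\im t\ge0$. If $f_1$ and $f_2$ come from two such solutions, put $G=\log(f_1/f_2)$, with $G=O(1/t)$ and $G'=O(t^{-2})$. By \eqref{eq:flux}, $\im G'=|f_1|^{-2}-|f_2|^{-2}$ on the real axis, which has the sign opposite to that of $\re G$. Green's formula gives
\begin{equation*}
\iint_{\im t>0}|\nabla\re G|^2=\int_{\mathbb R}\re G\,\im G'\,dt\le0,
\end{equation*}
so $f_1=f_2$. Consequently no subsequences were needed, and the limit $\lambda=\lambda(s)$ is the same for all sequences $s_N\to s$. A diagonal argument then shows that $\lambda(s)$ is continuous.

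By \eqref{eq:fasym} and the Paley--Wiener theorem, $f(t)=\int_0^\infty e^{itu}\chi(u)\,du$ with $\chi\in L^2$. Since $f-i/(t+i)$ is integrable on the real axis, $\chi$ is bounded and $\chi(0^+)=1$. Equation~\eqref{eq:ode} is equivalent to $f''+2i(t^2-s)f'+(2it+\lambda)f=0$, whose Fourier transform for $u>0$ is
\begin{equation}\label{eq:radial}
-2(u\chi')'+(u^2-2su)\chi=\lambda\chi .
\end{equation}
With $u=r^2$, this says that $\chi(r^2)$ is a radial eigenfunction of $-\frac12\nabla^2+r^4-2sr^2$.

The radial eigenvalues are discrete, simple and continuous in $s$. So $\lambda(s)$ follows a single one of them, and it suffices to identify it at $s=0$. There the ground state $\chi>0$ has a positive eigenvalue. By \eqref{eq:radial}, $u\chi'$ first decreases from zero and then increases back to zero, so $\chi$ is decreasing. Hence $\int_0^\infty e^{-yu}\chi(u)\sin(xu)\,du>0$ for $x>0$ and $y\ge0$. Since also $f_0(iy)>0$, the transform $f_0$ has no zeros with $\im t\ge0$. Integration by parts shows that it satisfies \eqref{eq:fasym} and the differential equation for $f$. By uniqueness, $\lambda(0)$ is the ground state energy, and therefore $f=f_s$ for all $s$.

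It remains to locate the roots. Normalize $\arg\phi_N$ to vanish on the imaginary axis. Its boundary value at $t=x/\ell$, divided by $\pi$, is
\begin{equation*}
\frac xc-n(x)+\frac N2=\frac1c\int_0^x(1-\rho)\,du-D_N(x).
\end{equation*}
As a function of $t$, the first term on the right converges locally uniformly by \eqref{eq:pscale}. The second is bounded, and its Poisson integral converges because $\phi_N$ does. So the whole expression converges weakly to $(\arg\phi(t)-\arg\phi(0))/\pi$.

The nondecreasing function $X_N(x)=c^{-1}\int_0^x(1-\rho_N)\,du$ differs from this expression by a bounded sawtooth function. The sawtooth is supported on the intervals $[k_j-c/2,k_j+c/2]$ and has mean zero on each. Thus $X_N(\ell t)$ has the same weak limit. Being monotonic with a continuous limit, it converges locally uniformly. Finally, $X_N(k_j)=k_j/c-j+\frac{N+1}2$, and \eqref{eq:flux} gives \eqref{eq:window}.

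\begin{thebibliography}{99}
\bibitem{Lieb} E.~H. Lieb and W.~Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{Ueda} R.~Kanamoto, H.~Saito, and M.~Ueda, Phys. Rev. A \textbf{67}, 013608 (2003).
\bibitem{Oelkers} N.~Oelkers and J.~Links, Phys. Rev. B \textbf{75}, 115119 (2007).
\bibitem{FFP} D.~Flassig, A.~Franca, and A.~Pritzel, Phys. Rev. A \textbf{93}, 013627 (2016), arXiv:1508.01515.
\bibitem{Douglas} M.~R. Douglas and V.~A. Kazakov, Phys. Lett. B \textbf{319}, 219 (1993).
\bibitem{Piroli} L.~Piroli and P.~Calabrese, Phys. Rev. A \textbf{94}, 053620 (2016), arXiv:1609.03854.
\bibitem{Gromov} N.~Gromov and V.~Kazakov, Nucl. Phys. B \textbf{736}, 199 (2006), arXiv:hep-th/0510194.
\bibitem{Anomaly} N.~Beisert, A.~A. Tseytlin, and K.~Zarembo, arXiv:hep-th/0502173; R.~Hern\'andez, E.~L\'opez, A.~Peri\'a\~nez, and G.~Sierra, arXiv:hep-th/0502188.
\bibitem{Bargheer} T.~Bargheer, N.~Beisert, and N.~Gromov, New J. Phys. \textbf{10}, 103023 (2008), arXiv:0804.0324.
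\bibitem{Brunet} \'E.~Brunet and B.~Derrida, arXiv:cond-mat/0005355.
\bibitem{BGG} A.~Borodin, V.~Gorin, and A.~Guionnet, Publ. Math. IH\'ES \textbf{125}, 1 (2017); A.~Guionnet and J.~Huang, arXiv:1705.05527; G.~Borot, V.~Gorin, and A.~Guionnet, arXiv:2601.16377.
\bibitem{Yang} C.~N. Yang and C.~P. Yang, J. Math. Phys. \textbf{10}, 1115 (1969).
\bibitem{McGuire} J.~B. McGuire, J. Math. Phys. \textbf{5}, 622 (1964).
\bibitem{Buslaev} V.~Buslaev and V.~Grecchi, J. Phys. A \textbf{26}, 5541 (1993).
\bibitem{Panchenko} M.~Panchenko, arXiv:1510.04535.
\bibitem{Gross} D.~J. Gross and A.~Matytsin, Nucl. Phys. B \textbf{429}, 50 (1994).
\bibitem{Forrester} P.~J. Forrester, S.~N. Majumdar, and G.~Schehr, Nucl. Phys. B \textbf{844}, 500 (2011).
\bibitem{Sibuya} Y.~Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient} (North-Holland, Amsterdam, 1975).
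\end{thebibliography}

\end{document}
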